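# Complete and compact Bochner-flat pseudo-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simply connected, geodesically complete Bochner-flat pseudo-Kähler manifolds in every signature. In complex signature $(p,q)$ with $p\ge q$, those that are not symmetric form an explicit family with $p-q$ parameters, on bundles over $\mathbb{CP}^q$. In neutral signature there are none. We also prove that every compact Bochner-flat pseudo-Kähler manifold is locally symmetric, without assuming completeness or simple connectivity.

## 1. Introduction

Throughout, $(M,g,J)$ is a smooth connected pseudo-Kähler manifold of complex signature $(p,q)$, with $n=p+q\ge2$. An *isomorphism* is a holomorphic isometry, and *complete* means geodesically complete.

### Previous results

For definite metrics, Bryant [Br] classified Bochner-flat structures locally and globally. The complete simply connected ones are symmetric or belong to an $n$-parameter family on $\mathbb C^n$. The compact ones are locally symmetric. Other local descriptions appear in [ACG, PS], and Kolář, Schmalz and Sykes [KSS] recently gave canonical potentials near every point.

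In arbitrary signature, Cahen and Schwachhöfer [CS] proved that Bochner-flat metrics are real analytic and are locally quotients of CR hyperquadrics, a relation going back to Webster [We]. They also classified the *compact simply connected* examples [CS, Theorem D]. Bolsinov and Rosemann [BR, Theorem 1.2] obtained explicit normal forms near generic points and described the symmetric examples. In [BR, §1.2] they ask for a description of all complete Bochner-flat pseudo-Kähler manifolds. We answer this question.

### New results

Replacing $g$ by $-g$ if necessary, assume $p\ge q$, and put $r=p-q$. If $r\geq1$, choose
$$0\le b_1\le\dots\le b_r,\qquad b\ne0,\qquad B=\operatorname{diag}(b_1,\dots,b_r).$$
Let $M_{q,b}$ be the quotient of $(\mathbb C^{q+1}\setminus0)\times\mathbb C^{q+1}\times\mathbb C^r$ by
$$(x,y,w)\sim\lambda\,(x,\;y+sx,\;e^{sB}w),\qquad \lambda\in\mathbb C^*,\ s\in\mathbb C.$$
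It is covered by the charts $\{x_j=1,\ y_j=0\}\cong\mathbb C^n$. It is a fibre bundle over $\mathbb{CP}^q$ with fibre $\mathbb C^p$, so it is simply connected. In each chart put $\omega=\frac i2\partial\bar\partial F$, where $F$ is the unique real solution of
$$F\,|x|^2=2\operatorname{Re}(x\cdot\bar y)+\sum_{j=1}^r e^{-b_jF}|w_j|^2. \tag{1}$$

**Theorem A.**

1. These forms define a complete Bochner-flat metric of signature $(p,q)$ on $M_{q,b}$, with bounded nonconstant scalar curvature. Different $b$ give non-isometric metrics.
2. Every complete simply connected Bochner-flat manifold of signature $(p,q)$, $p\ge q$, is either symmetric or isomorphic to one of the $M_{q,b}$.

The symmetric examples correspond to the $U(p,q)$-conjugacy classes of Hermitian endomorphisms $S$ with $S^2\in\mathbb R\cdot\mathrm{Id}$; see [BR] and Remark 2. For $q=0$, Theorem A is Bryant's theorem. The new case is $q\ge1$.

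**Corollary B.** The following hold with no assumption on the fundamental group.

1. Every complete Bochner-flat manifold of signature $(q,q)$ is locally symmetric.
2. If $b_1>0$, every complete pseudo-Kähler manifold with universal cover $M_{q,b}$ is $M_{q,b}$ itself.
3. In signature $(q+1,q)$ there is, up to isomorphism and scale, exactly one complete Bochner-flat manifold that is not locally symmetric.

**Theorem C.** Every compact Bochner-flat pseudo-Kähler manifold is locally symmetric.

The statement of Theorem C is attributed to [CS] in [BR], but [CS, Theorem D] assumes simple connectivity. We remove that assumption. Since compact indefinite manifolds need not be complete, Theorem C requires an argument separate from Theorem A.

Our obstructions to completeness are of the two kinds found by Bryant: blow-up of curvature, and nontrivial isotropy in the local model. Comparing the periods of a Killing field at different zeros is also his idea. His analysis by momentum polytopes uses definiteness. We replace it by showing that completeness forces a certain Hermitian form to be semidefinite (Proposition 4).

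## 2. The local model

This section puts known material [Br, CS, PS] in the form we need.

Write $\langle X,Y\rangle=g(X,Y)+ig(X,JY)$, which is complex linear in $X$. Traces are complex traces. For tangent vectors $X,Y$, let $\xi=\xi_{X,Y}$ be the skew-Hermitian map $Z\mapsto\langle Z,Y\rangle X-\langle Z,X\rangle Y$. The metric is Bochner-flat exactly when
$$R(X,Y)=S\xi+\xi S+2i\operatorname{Im}\langle X,Y\rangle\,S+2i\operatorname{Im}\langle SX,Y\rangle\,\mathrm{Id} \tag{2}$$
for a field $S$ of Hermitian endomorphisms [BR, §4.1]. In that case
$$\operatorname{Ric}=2(n+2)S+2(\operatorname{tr}S)\,\mathrm{Id},\qquad \operatorname{Scal}=8(n+1)\operatorname{tr}S. \tag{3}$$

### Reduction of a Hermitian vector space

Let $W$ be a Hermitian space of signature $(p+1,q+1)$, and let $A$ be a Hermitian endomorphism of $W$. Put
$$N=\{z:\langle z,z\rangle=0,\ \langle Az,z\rangle=1\},\qquad \sigma=\langle Az,Az\rangle,\qquad D_z=\{z,Az\}^\perp .$$
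For $z\in N$, the plane spanned by $z,Az$ has signature $(1,1)$. Hence $N$ is a submanifold, $D_z$ has signature $(p,q)$, and
$$T_zN=D_z\oplus\mathbb R\,iz\oplus\mathbb R\,iAz.$$
The orthogonal projection onto $D_z$ is
$$v_D=v-\langle v,z\rangle Az-\big(\langle v,Az\rangle-\sigma\langle v,z\rangle\big)z. \tag{4}$$

The group $\mathbb R^2$ acts locally freely on $N$ by $e^{i\theta+itA}$. Vector fields on a local orbit space correspond to invariant sections of $D$. Thus each local orbit space carries a metric and an almost complex structure. If $d$ is the flat derivative of $W$, then $\nabla_XY=(d_XY)_D$ is torsion-free, metric and complex linear. So the structure is pseudo-Kähler. We call it a *local model of $(W,A)$*. Adding a real constant to $A$ changes neither $N$, nor the orbits, nor the local models.

Define
$$HX=(AX)_D,\qquad T=(A^2z)_D,\qquad \tau=\langle A^3z,z\rangle-\sigma^2 .$$
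By (4), for $X\in D_z$,
$$AX=HX+\langle X,T\rangle z,\qquad A^2z=\tau z+\sigma Az+T. \tag{5}$$
In particular $\operatorname{tr}A=\sigma+\operatorname{tr}H$. Differentiating $\langle Y,z\rangle=\langle Y,Az\rangle=0$ gives
$$d_XY=\nabla_XY-\langle Y,X\rangle Az-\langle Y,(H-\sigma)X\rangle z. \tag{6}$$

The vertical part of $[X,Y]$ is therefore $\alpha z+\beta Az$, where $\alpha=2i\operatorname{Im}\langle(H-\sigma)X,Y\rangle$ and $\beta=2i\operatorname{Im}\langle X,Y\rangle$. The derivative of an invariant section $Z$ in this direction is $(\alpha+\beta A)Z$. Projecting $d_Xd_YZ-d_Yd_XZ-d_{[X,Y]}Z=0$ to $D$ yields
$$R(X,Y)=H\xi+\xi H-\sigma\xi+\beta H+\alpha .$$
This is (2) with $S=H-\sigma/2$. So the local models are Bochner-flat, and
$$\operatorname{Scal}=4(n+1)\big(2\operatorname{tr}A-(n+2)\sigma\big). \tag{7}$$

For a real polynomial $P(t)$ put $f_P=\langle P(A)z,z\rangle$. By (4),
$$\begin{aligned}
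\tfrac12\operatorname{grad}f_P&=(P(A)z)_D=P(A)z-f_P\,Az-(f_{tP}-\sigma f_P)z,\\
\tfrac12\nabla_X\operatorname{grad}f_P&=(P(A)X)_D-f_P\,HX-(f_{tP}-\sigma f_P)X .
\end{aligned}\tag{8}$$
For $P=t^2$ this gives $T=\frac12\operatorname{grad}\sigma$ and $\nabla T=H^2-\sigma H-\tau$.

A *horizontal geodesic* is a curve in $N$ with $z'\in D_z$ and $(z'')_D=0$. These are the horizontal lifts of geodesics of the local models. By (6) they satisfy
$$z''=\big(\varepsilon\sigma-\langle Az',z'\rangle\big)z-\varepsilon Az,\qquad \varepsilon=\langle z',z'\rangle=\text{const}. \tag{9}$$

### Universality

**Proposition 1** (cf. [Br, CS]). Each point $x$ of a Bochner-flat manifold $M$ has a naturally associated triple $(W_x,A_x,z_x)$ with $\operatorname{tr}A_x=0$. Near $x$, the manifold $M$ is isomorphic to the local model of $(W_x,A_x)$ at $z_x$. In a local model with $\operatorname{tr}A=0$, the triple at the point represented by $z$ is isomorphic to $(W,A,z)$. In particular, the isomorphism class of $(W_x,A_x)$ is independent of $x$.

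*Proof.* On $M$ define $H=S-\frac{\operatorname{tr}S}{n+2}$, $\sigma=-\operatorname{tr}H$ and $T=\frac12\operatorname{grad}\sigma$. Then $S=H-\sigma/2$, and $2(n+2)H$ is the normalized Ricci tensor. By [BR, Lemmas 2.2 and 4.5], which follow [ACG], $\nabla T$ is Hermitian and
$$(\nabla_XH)Y=-\langle Y,X\rangle T-\langle Y,T\rangle X .$$
The Ricci identity for $H$ reads $[\xi,S^2]=[\xi,\nabla T]$. The maps $\xi$ span the unitary Lie algebra, so
$$\nabla T=H^2-\sigma H-\tau$$
for a real function $\tau$. The Ricci identity for $T$ then expresses $d\tau(X)Y-d\tau(Y)X$, and hence $d\tau$, as a universal polynomial in $H,T$. Consequently every $\nabla^kR$ is a universal polynomial in $(H,T,\tau)$. The structure is real analytic [CS, Corollary C], so the value of $(H,T,\tau)$ at a point determines the germ there [KN, VI, Theorem 7.2].

Let $W_x$ be the orthogonal sum of $T_xM$ and a plane with basis $e_0,e_1$, where $\langle e_0,e_0\rangle=0$, $\langle e_0,e_1\rangle=1$ and $\langle e_1,e_1\rangle=\sigma$. Put $z_x=e_0$ and
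$$A_xe_0=e_1,\qquad A_xe_1=\tau e_0+\sigma e_1+T,\qquad A_xX=\langle X,T\rangle e_0+HX.$$
This operator is Hermitian and traceless. In a model with $\operatorname{tr}A=0$ the two definitions of $(H,T,\tau)$ agree. All the assertions now follow from (5). ∎

Let $\chi$ be the minimal polynomial of $A$. It is real, and its degree $d$ is at least $2$. If $d=2$, then $T=0$ and hence $\nabla R=0$. Thus **$d\ge3$ whenever $M$ is not locally symmetric.**

**Remark 2.** If $\nabla R=0$, then $T=0$, so $S^2=\tau+\sigma^2/4$ is scalar. Conversely, given $S$ with $S^2$ a real scalar, define $H,\sigma$ as in the proof, and take $T=0$ and $\tau=S^2-\sigma^2/4$. The resulting $A$ satisfies $A^2=\sigma A+\tau$. Its local model is locally symmetric with curvature (2), and so determines a simply connected symmetric space.

### Generic vectors

Let $C=\{z\ne0:\langle z,z\rangle=0\}$. This is a connected manifold of dimension $2n+3$. Let $\Sigma$ be the union of the finitely many subspaces $\ker P(A)$, where $P$ is a proper monic real divisor of $\chi$.

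Each of these subspaces lies in a complex hyperplane, and the Hermitian form does not vanish identically on a hyperplane. So $C\cap\Sigma$ is a closed semialgebraic subset of $C$ of codimension at least two. Hence
$$C'=C\setminus\Sigma\quad\text{is connected and dense in }C .$$
For $z\notin\Sigma$, the vectors $z,Az,\dots,A^{d-1}z$ are independent over $\mathbb R$. Therefore
$$\mu=(\mu_0,\dots,\mu_{d-1}),\qquad\mu_j=\langle A^jz,z\rangle,\qquad\text{is a submersion on }W\setminus\Sigma. \tag{10}$$

## 3. Proof of Theorem A(1)

Take $W=\mathbb C^{q+1}\oplus\mathbb C^{q+1}\oplus\mathbb C^r$, and for $z=(x,y,w)$ put
$$\langle z,z\rangle=2\operatorname{Re}(x\cdot\bar y)+|w|^2,\qquad Az=(0,x,Bw).$$
Then $\langle Az,z\rangle=|x|^2+\sum b_j|w_j|^2$. On $N$ we have $x\ne0$, since $x=0$ would force $w=0$ and $\langle Az,z\rangle=0$.

**The metric.** Let $\zeta=(x,y,w)$ with $x\neq0$. Equation (1) says that $\langle e^{-FA}\zeta,\zeta\rangle=0$. The $F$-derivative of this expression is at most $-|x|^2$, so there is a unique solution $F(\zeta)$, and it is analytic. There is then a unique $c>0$ with
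$$z=c\,e^{-FA/2}\zeta\in N.$$
The relation defining $M_{q,b}$ is $\zeta\sim\lambda e^{sA}\zeta$. It follows that $N\to M_{q,b}$ is a principal $S^1\times\mathbb R$-bundle whose fibres are the orbits of §2. Its differential maps $D_z$ complex linearly onto the tangent space. So $M_{q,b}$ inherits a Bochner-flat metric of signature $(p,q)$.

In a chart, the Kähler form is the pullback of $\frac12d\operatorname{Im}\langle dz,z\rangle$ under $\zeta\mapsto z$. Applying $\partial$ to $\langle e^{-FA}\zeta,\zeta\rangle=0$ gives $\partial F=c^2\langle e^{-FA}d\zeta,\zeta\rangle$. Hence
$$\langle dz,z\rangle=\partial F-\tfrac12dF,$$
and the Kähler form is $\frac i2\partial\bar\partial F$. For definite metrics, implicit potentials of this kind appear in [Br, KSS].

**Completeness.** On $N$ we have $0\le\sigma=|Bw|^2\le b_r$. Lift a geodesic to a horizontal geodesic on its whole interval of definition. By (9) and $\langle Az,z'\rangle=0$,
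$$\langle Az',z'\rangle'=-2\varepsilon\operatorname{Re}\langle A^2z,z'\rangle=-\varepsilon\sigma' .$$
So (9) becomes
$$z''=(2\varepsilon\sigma+\text{const})\,z-\varepsilon Az.$$
Along the curve this is a linear equation with bounded coefficients. Thus $(z,z')$ has a limit at any finite endpoint. Since $N$ is closed in $W$, the geodesic extends.

**The parameters.** The function $\sigma$ vanishes exactly where $Bw=0$, which is a nonempty proper subset of $N$. By (7), the scalar curvature is bounded and nonconstant, and is maximal exactly on this subset. There $A^2z=0$ and $S=H=A|_{D_z}$. The eigenvalues of $S$ are then $0$ (repeated $2q$ times) and $b_1,\dots,b_r$. By (3), the Ricci eigenvalues at a maximum of the scalar curvature determine $b$. ∎

## 4. Proof of Theorem A(2)

A complete, simply connected, locally symmetric manifold is symmetric. So let $M$ be complete, Bochner-flat and not locally symmetric. We use $p\ge q$ only at the end of the section.

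Let $(W,A,z_0)$ be the triple at some point of $M$, so that $d\ge3$. Let $N^0$ be the component of $N$ containing $z_0$, and let $\widetilde N$ be its universal cover.

Call a map from an open subset of $N$ or $\widetilde N$ to $M$ *admissible* if it is locally the projection to a local model followed by a local isomorphism.

**Lemma 3.** There is an admissible map $\Phi:\widetilde N\to M$.

*Proof.* Cover $N^0$ by foliation charts $U\cong U_1\times U_2$, where $U_1$ is a ball carrying a local model and $U_2$ is a disc.

An affine map from a connected open subset of a simply connected analytic affine manifold into a complete analytic one extends uniquely to the whole manifold [KN, VI, Theorem 6.1]. If it preserves the parallel tensors $g,J$ at one point, it preserves them everywhere. Hence every admissible germ at a point of $U$ extends uniquely to $U$.

The admissible germs therefore form a covering space of $N^0$. It is nonempty by Proposition 1, so it has a section over $\widetilde N$. ∎

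### Completeness forces semidefiniteness

**Proposition 4.** We have $N=N^0$, and there is $c\in\mathbb R$ such that $\langle(A-c)v,v\rangle\ge0$ for all $v\in W$.

*Proof.* The set $\Omega=\mathbb R_{>0}N^0$ is a component of $\{\mu_1>0\}\subset C$. We claim that $C'\subset\Omega$. Suppose not. We will construct a geodesic of $M$ along which the scalar curvature blows up in finite time.

*Step 1: a good boundary point.* Since $C'$ is connected and dense, $\Omega$ has a boundary point $z_*\in C'$. Necessarily $\mu_1(z_*)=0$. By (10), the functions $\mu_1,\dots,\mu_{d-1}$ are part of a coordinate system on $C$ near $z_*$. In a small coordinate ball, $\Omega$ is the half $\mu_1>0$.

Since $\chi(A)=0$, the Gram determinant of $z,Az,\dots,A^{d-1}z$ is a polynomial in $\mu$. It equals $\pm1$ at $\mu=(0,\dots,0,1)$. As $d\ge3$, it does not vanish identically on $\{\mu_0=\mu_1=0\}$. Moving $z_*$ slightly along the boundary, we may assume that both this determinant and $\mu_2$ are nonzero at $z_*$.

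*Step 2: a real slice.* Let $V$ be the real span of the vectors $A^jz_*$. It is $A$-invariant, and the Hermitian form is real and nondegenerate on it. The submanifold $N\cap V$ of $V$ has tangent space $V\cap D_z$ and normal space $\mathbb Rz+\mathbb RAz$. So its geodesics are horizontal geodesics of $N$.

Intersect the null cone of $V$ with an affine hyperplane that contains $z_*$ but not $0$. Let $Y$ be a small neighbourhood of $z_*$ in this intersection. Its tangent space at $z_*$ is a complement of $\mathbb Rz_*$ in $z_*^\perp\cap V$, so the induced metric $h$ on $Y$ is nondegenerate. The function $\varphi=\mu_1|_Y$ satisfies
$$h^{-1}(d\varphi,d\varphi)(z_*)=4\langle Az_*,Az_*\rangle=4\mu_2(z_*)\ne0.$$
The map $y\mapsto y/\sqrt{\varphi(y)}$ is a local isometry from $(\{\varphi>0\},\,h/\varphi)$ to $N^0\cap V$.

*Step 3: a geodesic reaching the boundary.* Choose coordinates $u_1=\varphi,u_2,\dots,u_{d-2}$ on $Y$, with conjugate momenta $\eta_j$. The geodesic Hamiltonian of $h/\varphi$ is $\frac12u_1\sum h^{ij}\eta_i\eta_j$. As in Levi-Civita's regularization of collisions, make the canonical substitution $u_1=v^2$, $\eta_1=\eta/(2v)$ for $v>0$. The Hamiltonian becomes
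$$\frac18h^{11}\eta^2+\frac v2\,\eta\sum_{j>1}h^{1j}\eta_j+\frac{v^2}2\sum_{i,j>1}h^{ij}\eta_i\eta_j ,$$
which extends smoothly across $v=0$.

Since $h^{11}(z_*)\neq0$, there is a trajectory starting over $z_*$ with $v(0)=0$ and $v'(0)=1$. For small $s>0$ it gives an affinely parametrized geodesic $y(s)$ of $h/\varphi$, and hence a horizontal geodesic in $N^0$. Along it,
$$|\sigma|=|\mu_2(y(s))|/v(s)^2\longrightarrow\infty\qquad(s\downarrow0).$$
Lift this curve to $\widetilde N$ and apply $\Phi$. By (7), the resulting geodesic of $M$ does not extend to $s=0$. This contradicts completeness and proves the claim.

*Step 4: conclusion.* Since $C'$ is dense, $\mu_1\ge0$ on $C$, and $\Omega$ is the only component of $\{\mu_1>0\}$. So $N=N^0$.

The rest is a form of Finsler's lemma. Let $\langle u,u\rangle=1$ and $\langle v,v\rangle=-1$. After multiplying $v$ by a phase, $\operatorname{Re}\langle u,v\rangle=0$. Then $u\pm v$ are null, and
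$$2\mu_1(u)+2\mu_1(v)=\mu_1(u+v)+\mu_1(u-v)\ge0.$$
Any $c$ with $\sup_v(-\mu_1(v))\le c\le\inf_u\mu_1(u)$ has the required property. ∎

Replace $A$ by $A-c$. Then $\langle Av,v\rangle=0$ implies $Av=0$. This has two consequences.

- An eigenvector with nonzero eigenvalue is not null. So the nonzero eigenvalues are real and have no nontrivial Jordan blocks.
- If $A^3v=0$, then $\langle A(Av),Av\rangle=0$, so $A^2v=0$.

The canonical form of a Hermitian endomorphism [GLR, Chapter 5] now gives $W=\mathbb C^k\oplus\mathbb C^k\oplus E$, with
$$\langle z,z\rangle=2\operatorname{Re}(x\cdot\bar y)+\sum\varepsilon_j|w_j|^2,\qquad A(x,y,w)=(0,x,Bw). \tag{11}$$
Here $\varepsilon_j=\pm1$, $B=\operatorname{diag}(b_j)$ and $\varepsilon_jb_j\ge0$.

### The isotropy obstruction

**Lemma 5.** Let $L\subset N$ be a connected, simply connected submanifold invariant under the flow $\gamma_t=e^{it(A-a)}$, where $a\in\mathbb R$. If $z\in L$ and $\gamma_{t_0}z=z$, then $\gamma_{t_0}X=X$ for all $X\in T_zL\cap D_z$.

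*Proof.* Lift $L$ to $\widetilde N$ and compose with $\Phi$. The resulting map $L\to M$ is constant on the orbits of $\gamma$, and its differential is injective on $T_zL\cap D_z$. The vectors $X$ and $\gamma_{t_0}X$ both lie in this space and have the same image. ∎

**Proposition 6.** In (11) we have $k\ge1$ and $B\ne0$, and $E$ is definite.

*Proof.* We may change the signs of the Hermitian form and of $A$ simultaneously. This preserves $N$, its orbits and the form $\langle A\cdot,\cdot\rangle$, and it replaces $g$ by $-g$.

*Suppose $k=0$.* Then $A$ is diagonal with at least three distinct eigenvalues. Since $W$ is indefinite, we can choose three coordinate vectors with distinct eigenvalues whose signs $\varepsilon_j$ are not all equal. We may assume that the signs are $(+,+,-)$ and that $b_1>b_2>b_3$. In the span of these vectors, let
$$L=\Big\{(b_1-b_3)|w_1|^2+(b_2-b_3)|w_2|^2=1,\quad w_3=\sqrt{|w_1|^2+|w_2|^2}\Big\}.$$
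This is a $3$-sphere in $N$, invariant under $\gamma_t=e^{it(A-b_3)}$.

Take $z\in L$ with $w_2=0$, and put $t_0=2\pi/(b_1-b_3)$. Then $\gamma_{t_0}z=z$. The second coordinate vector lies in $T_zL\cap D_z$, and $\gamma_{t_0}$ multiplies it by
$$e^{2\pi i(b_2-b_3)/(b_1-b_3)}\ne1.$$
This contradicts Lemma 5. So $k\ge1$. Also $B\neq0$, since otherwise $A^2=0$, contrary to $d\ge3$.

*Suppose $E$ is indefinite.* We may assume $\varepsilon_1=1$, $b_1>0$ and $\varepsilon_2=-1$, $b_2\le0$. Let $L$ be the part of $N$ on which all coordinates other than $x_1,y_1,w_1,w_2$ vanish. It is the manifold
$$|x_1|^2+b_1|w_1|^2+|b_2||w_2|^2=1,\qquad 2\operatorname{Re}(x_1\bar y_1)+|w_1|^2-|w_2|^2=0 .$$

We show that $L$ is simply connected. The set $Z=L\cap\{x_1=0\}$ is nonempty, and on it $|w_1|^2=|w_2|^2=1/(b_1-b_2)$. Near $Z$ the two equations can be solved for $|w_1|$ and $|w_2|$, so $x_1:L\to\mathbb C$ is a submersion along $Z$. The map $(x_1/|x_1|,\ \operatorname{Im}(x_1\bar y_1),\ w)$ identifies $L\setminus Z$ with
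$$S^1\times\mathbb R\times\{b_1|w_1|^2+|b_2||w_2|^2<1\}.$$
The last factor is convex. So $L$ is connected, and $\pi_1(L\setminus Z)\cong\mathbb Z$ is generated by a small meridian of $Z$. Since $Z$ has codimension two, this group surjects onto $\pi_1(L)$. The meridian is trivial in $L$, so $\pi_1(L)=0$.

Now take $\gamma_t=e^{it(A-b_2)}$, $t_0=2\pi/(b_1-b_2)$, and $z\in Z$ with $y_1=0$. Then $\gamma_{t_0}z=z$. In the coordinates $(x_1,y_1,w_1,w_2)$, the vector $X=(1,0,0,0)$ lies in $T_zL\cap D_z$, but
$$\gamma_{t_0}X=e^{-it_0b_2}(1,\,it_0,\,0,\,0)\ne X .$$
This again contradicts Lemma 5. ∎

Finally, $W$ has signature $(p+1,q+1)$ and $E\neq0$ is definite. If $p\ge q$, it follows that $E$ is positive definite, $k=q+1$ and $\dim E=p-q\ge1$. So $(W,A)$ is the pair of §3, and an open subset of $M$ is isomorphic to an open subset of some $M_{q,b}$.

If $M$ is simply connected, both manifolds are analytic, complete and simply connected. The local isomorphism then extends to a global one [KN, VI, Corollary 6.2]. This proves Theorem A. ∎

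## 5. Proof of Corollary B

Part (1) follows by applying Theorem A to the universal cover.

For (2), it suffices to show that every automorphism $\Psi$ of $M_{q,b}$ has a fixed point. By the naturality in Proposition 1, the differential of $\Psi$ at one point extends to a unitary map $U$ of $W$ commuting with $A$. The automorphism induced by $U$ has the same $1$-jet as $\Psi$, so it equals $\Psi$.

Since $b_1>0$, the map $U$ preserves $\ker A^2=\{w=0\}$. Being unitary and commuting with $A$, it has the form
$$U(x,y,0)=(ux,\;u(y+iKx),\;0),\qquad u\in U(q+1),\quad K=K^*.$$
Let $E_\theta$ be an eigenspace of $u$, with eigenvalue $e^{i\theta}$. Let $x\in E_\theta$ be a unit eigenvector of the compression of $K$ to $E_\theta$, with eigenvalue $t\in\mathbb R$. Then $(t-K)x\perp E_\theta$, so there is $y\perp E_\theta$ with
$$(1-e^{i\theta}u^{-1})y=i(t-K)x.$$
The vector $z=(x,y,0)$ lies in $N$ and satisfies $Uz=e^{i\theta+itA}z$. It represents a fixed point of $\Psi$.

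For (3), we have $r=1$ and $b_1>0$, so (2) applies. By Theorem A and the Ricci eigenvalues computed in §3, multiplying the metric by $c>0$ replaces $b$ by $b/c$. ∎

## 6. Proof of Theorem C

Suppose that $M$ is compact, Bochner-flat and not locally symmetric. Let $(W,A)$ be given by Proposition 1, so that $d\ge3$.

For a real polynomial $P$, the function $f_P(x)=\langle P(A_x)z_x,z_x\rangle$ is globally defined on $M$. In a local model, the field $K_P=\frac12J\operatorname{grad}f_P$ is induced by the unitary flow $e^{isP(A)}$. So $K_P$ is a Killing field, and it is complete by compactness. It vanishes identically if $\deg P\le1$.

Call $x$ a *fixed point* if $T(x)=0$. By (5), this means that $Q(A_x)z_x=0$ for a unique monic real quadratic $Q$, which we call the *type* of $x$. Every type divides $\chi$. Let $\mathcal Q$ be the finite set of types that occur in $M$.

At a fixed point of type $Q$, the value of $f_P$ is the coefficient of $t$ in the remainder of $P$ modulo $Q$. Denote this number by $P[Q]$.

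### Step 1: the types form a connected graph

Let $\chi_z$ be the monic real polynomial of least degree with $\chi_z(A)z=0$. It divides $\chi$. By (8), at a critical point of $f_P$ the polynomial $P$ is congruent modulo $\chi_z$ to a polynomial of degree at most one.

For each divisor of $\chi$ of degree at least three, this condition confines $P$ to a proper subspace of $\mathbb R[t]/(\chi)$. So for generic $P$, every critical point of $f_P$ is a fixed point. By compactness $\mathcal Q\neq\emptyset$, and
$$\max_M f_P=\max_{Q\in\mathcal Q}P[Q],\qquad\min_M f_P=\min_{Q\in\mathcal Q}P[Q].$$
By continuity, these identities hold for all $P$. By (10), $f_P\equiv0$ only if $P$ is constant modulo $\chi$. Thus
$$P[Q]=0\ \text{ for all }Q\in\mathcal Q\quad\Longrightarrow\quad P\text{ is constant modulo }\chi. \tag{12}$$

Applying (12) to the least common multiple of the types shows that this multiple equals $\chi$. In particular there are at least two types.

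Moreover, $\mathcal Q$ cannot be split into two nonempty families having no root in common. Otherwise a polynomial congruent to $1$ modulo the first family and to $0$ modulo the second would violate (12). A type with nonreal roots shares no root with any other type, so all roots of $\chi$ are real.

Join distinct roots $\lambda,\nu$ of $\chi$ by an edge when $(t-\lambda)(t-\nu)\in\mathcal Q$. We have shown that this graph is connected and has at least two vertices.

### Step 2: periods of Killing fields

Take a fixed point of type $Q$. Let $P_Q$ be $P$ minus its remainder modulo $Q$, so that $K_P=K_{P_Q}$. The splitting $W=\operatorname{span}(z,Az)\oplus D_z$ is $A$-invariant, and $P_Q(A)$ vanishes on the first summand. So the flow of $K_P$ fixes the point and has differential $e^{isP_Q(A)}|_{D_z}$ there.

An isometry is determined by its $1$-jet. Hence the time-one map of $K_P$ is the identity if and only if $e^{iP_Q(A)}=\mathrm{Id}$. This last condition is therefore independent of $Q\in\mathcal Q$.

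For a root $\nu$, let $P^\nu$ be a real polynomial such that $P^\nu(A)$ is the projection onto the generalized $\nu$-eigenspace. Taking $P=2\pi P^\nu$ gives:

> **(∗)** If $\{\lambda,\nu\}$ is an edge and some type does not vanish at $\nu$, then $\exp\big(2\pi i\,\frac{A-\lambda}{\nu-\lambda}\big)=\mathrm{Id}$.

If $\lambda$ were a multiple root of $\chi$, then $(t-\lambda)^2$ would be a type. Applying (∗) to an edge at $\lambda$ would make $A$ diagonalizable, a contradiction. So $A$ is diagonalizable, with $d\ge3$ distinct real eigenvalues.

By connectedness there are two distinct edges $\{\lambda,\nu\}$ and $\{\lambda,\nu'\}$. By (∗), both $(\nu'-\lambda)/(\nu-\lambda)$ and its inverse are integers. Hence
$$\nu+\nu'=2\lambda. \tag{13}$$
The pair $\{\nu,\nu'\}$ is not an edge. If it were, the same argument would give $\lambda+\nu'=2\nu$, and then $\lambda=\nu$.

### Step 3: a volume obstruction

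Let $W'=W_\lambda\oplus W_\nu\oplus W_{\nu'}$ be the sum of the three eigenspaces. It is nondegenerate. The condition
$$(A_x-\lambda)(A_x-\nu)(A_x-\nu')z_x=0$$
defines a closed submanifold of $M$, given in each local model by $N\cap W'$. Let $M'$ be a component containing a fixed point of type $(t-\lambda)(t-\nu)$. It is compact, has complex dimension $\dim W'-2\ge1$, and is locally the reduction of $(W',A|_{W'})$. Formula (8) applies to it, including in complex dimension one.

Let $\Pi$ be the projection onto $W_\lambda$, and consider $f=\langle\Pi z,z\rangle$ on $M'$. At a critical point, $\Pi z\in\operatorname{span}(z,Az)$. This forces one of the three eigencomponents of $z$ to vanish. The critical set is therefore nowhere dense, and it consists of fixed points. Their types can only be $(t-\lambda)(t-\nu)$ and $(t-\lambda)(t-\nu')$.

By (13), the only possible critical values are $\pm1/(\lambda-\nu)$. Since $f$ is nonconstant, both are attained. So $0$ is an attained regular value. Also, $f=\langle\Pi z,\Pi z\rangle$ takes both signs, so
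$$l:=\dim W_\lambda\ge2.$$

The inner products $\langle\Pi A^iz,A^jz\rangle$ equal $\lambda^{i+j}f$. So the compression of $\Pi$ to $\operatorname{span}(z,Az)$ has trace $O(f)$, and its compression to $D_z\cap W'$ has trace $l+O(f)$. Formula (8) now gives, on $M'$,
$$g(\operatorname{grad}f,\operatorname{grad}f)=4f+O(f^2),\qquad\operatorname{div}\operatorname{grad}f=4l+O(f).$$

The push-forward under $f$ of the volume measure of $M'$ has a smooth positive density $\varrho$ near $0$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\int\psi=1$. The divergence theorem gives
$$0=\frac1\delta\int_{M'}\operatorname{div}\big(\psi(f/\delta)\operatorname{grad}f\big)\qquad(\delta>0).$$
As $\delta\to0$, the right-hand side tends to
$$4\varrho(0)\int_{\mathbb R}\big(l\,\psi(u)+u\,\psi'(u)\big)\,du=4\varrho(0)(l-1)>0 .$$
This contradiction proves Theorem C. ∎
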